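\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\vin}{v_{\rm in}}
\newcommand{\vo}{v_{\rm out}}
\newcommand{\yin}{y_{\rm in}}
\newcommand{\yo}{y_{\rm out}}

\begin{document}

\title{Exact Scattering Laws of Open Billiards}
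\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension we construct a locally finite system of flat mirrors behind a window which returns almost every incoming particle, after finitely many reflections, with exactly the opposite velocity. Finitely many flat mirrors never suffice. More generally, we determine all scattering laws that locally finite systems of flat mirrors produce exactly, and all absolutely continuous laws that systems of smooth mirrors produce exactly. For the latter, the only condition besides reversibility and invariance of the cosine measure is lower semicontinuity of the density. In particular, the reflection laws of Knudsen and Maxwell are scattering laws of deterministic billiards. The proof builds finite systems in which each particle either returns as prescribed or goes to infinity, where later mirrors can recover it.
\end{abstract}

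\maketitle

\section{Introduction}

This paper is about open billiard domains which send incoming particles back according to a prescribed law. The best known instance is exact velocity reversal (EVR), the law of a perfect retroreflector. Bachurin, Khanin, Marklof and Plakhov \cite{BKMP} considered the problem of constructing an open domain with EVR. They showed that a semi-infinite tube with short barriers reverses the velocity, and nearly preserves the position, with probability tending to one as the barriers shrink. Other asymptotically perfect families are described in \cite{P2}. (The exact unbounded examples given there, such as a parabola or an orthant, admit only a restricted set of incoming directions.)

A second instance comes from kinetic theory. There a rough wall is modelled by a random reflection law, usually Knudsen's cosine law, and one asks which laws arise from a billiard cavity \cite{F}. In the plane, Plakhov \cite{P1} and Angel, Burdzy and Sheffield \cite{ABS} proved that every reversible law which preserves the cosine measure is a \emph{weak limit} of billiard laws. We ask which laws are attained \emph{exactly}, by a single billiard.

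Let $d\geq2$ and $m=d-1$, and write $x=(x_1,x')\in\R\times\R^m$. Particles enter the half-space $H=\{x_1>0\}$ through the \emph{window} $W=(0,1)^m\subset\partial H$. The rest of $\partial H$ is a reflecting \emph{screen}. A \emph{mirror} is a compact $C^\infty$ hypersurface, diffeomorphic to a convex polytope, whose interior lies in $H$. It reflects on both sides, like the barriers in \cite{BKMP}. It is \emph{flat} if it is a convex polytope in a hyperplane. A \emph{table} is a locally finite family of mirrors with disjoint interiors, and it is flat if all its mirrors are flat.

Let $S^+$ be the set of unit vectors with $v_1>0$, with the cosine measure $d\lambda=v_1\,dv$. The initial conditions $(\yin,\vin)$ form the space $\Om=W\times S^+$ with the measure $d\mu=dy\,d\lambda$. A particle \emph{returns} if it leaves through the window after finitely many reflections. Its position and velocity at that moment are $\yo$ and $\vo$.

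\begin{theorem}\label{retro}
For every $d\geq2$ and $\delta>0$ there is a flat table in which almost every particle returns, with
$$\vo=-\vin\qquad\text{and}\qquad|\yo-\yin|<\delta .$$
\end{theorem}

Thus the event whose probability tends to one in \cite[Theorem 2]{BKMP} can have probability exactly one. The table must be infinite.

\begin{theorem}\label{finite}
There is no table with finitely many flat mirrors in which almost every particle returns with $\vo=-\vin$. In particular, no bounded polyhedral cavity has EVR.
\end{theorem}

Theorem \ref{retro} is a special case of a result on general laws. If almost every particle returns, the \emph{scattering law} of the table is the image of $\mu$ under $(\yin,\vin)\mapsto(\vin,-\vo)$. This measure on $S^+\times S^+$ is symmetric, and both its marginals equal $\lambda$. We call such measures \emph{admissible}. We need two classes of finite positive measures on $S^+\times S^+$.

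\begin{itemize}
\item The class $\cA$ consists of the measures with a lower semicontinuous (l.s.c.) density with respect to $\lambda\otimes\lambda$.
\item The class $\cF$ consists of the measures $\sum_O f_O(v)\,dv\,\delta_{Ov}(dw)$. Here $O$ runs over a countable set of orthogonal matrices, and each $f_O\geq0$ is l.s.c.\ and vanishes outside $S^+\cap O^{-1}S^+$.
\end{itemize}

\begin{theorem}\label{main}
Let $\eta=\eta_\cF+\eta_\cA$ be admissible, where $\eta_\cF\in\cF$ and $\eta_\cA\in\cA$, and let $\delta>0$. Then there is a table in which almost every particle returns with $|\yo-\yin|<\delta$, and whose scattering law is exactly $\eta$. If $\eta_\cA=0$, the table can be chosen flat.
\end{theorem}

\begin{theorem}\label{converse}
The scattering law of a flat table belongs to $\cF$. An absolutely continuous scattering law of any table belongs to $\cA$.
\end{theorem}

Together these theorems classify the laws of flat tables, and the absolutely continuous laws of arbitrary tables. Theorem \ref{main} covers every admissible law with a continuous density. This includes Knudsen's law, for which $\vin$ and $\vo$ are exactly independent. It also covers all mixtures of Knudsen's law with specular reflection (Maxwell's laws) and with velocity reversal.

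Our tables are unbounded and their mirrors form a disconnected set. We do not decide whether a bounded cavity with finitely many curved walls can have EVR, nor whether curved mirrors can produce singular laws outside $\cF$.

An approximate solution cannot be corrected by adding distant mirrors, since a particle which has returned in a wrong direction never reaches them. We therefore work with finite tables which make no errors: a particle either returns as prescribed or goes to infinity. Section \ref{reduction} proves Theorem \ref{converse} and states that a fixed proportion of the escaping particles can always be recovered. This is proved in Sections \ref{flat} and \ref{curved}. Theorem \ref{finite} is proved in Section \ref{nonexistence}, and the last section deduces Theorems \ref{retro} and \ref{main}.

\section{Reduction to Finite Tables}\label{reduction}

An oriented line with direction $v\in S^+$ is written $(y,v)$, where $y$ is its point in $\partial H$. The measure $\mu$ extends to all such lines. If $\xi=v'$, then $d\lambda=d\xi$ and $d\mu=dy\,d\xi$. A particle moves \emph{backwards} along $(y,v)$ if its velocity is $-v$. The reflection in $\partial H$ is denoted by $\sigma_0$. A \emph{cap} is a ball in the sphere of directions.

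We use the standard properties of billiards (see \cite[Chapter 6]{CFS}). Reflections preserve $\mu$ and the symplectic form $d\xi\wedge dy$ on lines. The trajectories which meet an edge or are tangent to a mirror form a null set, and we always discard them. The remaining returning particles form an open set $\cR(M)\subset\Om$, where $M$ is the table. The \emph{scattering map} $(\yin,\vin)\mapsto(\yo,-\vo)$ is a smooth measure-preserving involution of $\cR(M)$.

\begin{proof}[Proof of Theorem \ref{converse}]
In a flat table each finite sequence of reflections gives $-\vo=O\vin$ with a fixed orthogonal matrix $O$. So $\cR(M)$ is a countable disjoint union of open sets $\cR_O$. The functions $f_O(v)=v_1|\{y:(y,v)\in\cR_O\}|$ are l.s.c.\ by Fatou's lemma.

In any table, $(\yin,\vin)\mapsto(\vin,-\vo)$ is a smooth map between manifolds of equal dimension. If the law is absolutely continuous, the critical points form a null set, by Sard's theorem. A partition of unity on the set of regular points represents the density as a countable sum of non-negative continuous functions. Such a sum is l.s.c.
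\end{proof}

Now let $M$ be a finite table, and let $\BB_R$ be a ball centred at the origin which contains $M$ and $W$. A particle \emph{escapes} if after finitely many reflections it follows a line with $v_1>0$ for ever. By Poincar\'e recurrence in $\BB_R\cap H$, almost every particle returns or escapes. The escaping particles form an open set $\cE(M)\subset\Om$. The map $F$ which assigns to such a particle its final line is a symplectic embedding, and it is injective because trajectories are reversible. Near a particle which meets only flat mirrors, $F$ is induced by an isometry of $\R^d$.

Every final line meets $\BB_R$, because this ball is symmetric in the screen. We call a particle \emph{outgoing} if it enters $\{x_1>R\}$ along a line which meets $\BB_R$. An \emph{extension} of $M$ is obtained by adding finitely many mirrors in $\{x_1>R\}$. This does not affect the particles of $\cR(M)$. The radius $R$ may be taken as large as we wish, and it is chosen anew after each addition. (Separation of scales is also used in \cite{ABS} to keep groups of mirrors from interfering.) An extension is \emph{flat} if the added mirrors are flat. It is \emph{forward} if every outgoing particle keeps $v_1>0$ and escapes. A forward extension changes $\cE(M)$ only by a null set.

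Fix an open set $\Om_0\subset\Om$ and put $\cE_0=\cE(M)\cap\Om_0$. Let $r$ be a symmetric measure on $S^+\times S^+$ whose marginal is the image of $\mu|_{\cE_0}$ under $\vin$. Below, $c>0$ is a sufficiently small constant which depends only on $d$.

\begin{definition}
Let $\mathcal C$ be $\cF$ or $\cA$. An extension $M'$ \emph{serves $r$ in} $\mathcal C$ if the set $\cR(M')\setminus\cR(M)$ of newly returning particles lies in $\Om_0$ up to a null set, has measure at least $c\,\mu(\cE_0)$, and has a law $\eta'$ such that $r-\eta'\in\mathcal C$. In particular $\eta'\leq r$.
\end{definition}

\begin{proposition}\label{stepF}
Let $r\in\cF$, and suppose that the particles of $\cE_0$ meet only flat mirrors. Then some flat extension serves $r$ in $\cF$.
\end{proposition}

\begin{proposition}\label{stepA}
Let $r\in\cA$. Then some extension serves $r$ in $\cA$, and its new curved mirrors are met only by particles of $\Om_0$.
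\end{proposition}

In the proofs we assume that $\mu(\cE_0)>0$.

\section{Flat Mirrors}\label{flat}

\subsection{Two forward extensions}

\begin{lemma}\label{funnel}
Let $\cW\subset S^+$ be an open cap and $\eps>0$. There is a forward flat extension in which all escaping particles, except for a set of measure $\eps$, have final direction in $\cW$.
\end{lemma}

\begin{proof}
The final direction has an absolutely continuous distribution. So there are disjoint, arbitrarily small spherical convex polytopes $\Theta_1,\dots,\Theta_p\subset S^+\setminus\overline\cW$ which, together with $\cW$, carry all but $\eps$ of it. Let $w$ be the centre of $\cW$ and $u_k\in\Theta_k$. The reflection which exchanges $u_k$ and $w$ maps a neighbourhood of $\Theta_k$ into $\cW$.

Intersect the cone over $\Theta_k$ with the hyperplane through $Lu_k$ orthogonal to $u_k-w$, and add a large margin independent of $L$. For large $L$ this mirror meets all outgoing particles with direction in $\Theta_k$, and only particles with direction within $O(1/L)$ of $\Theta_k$. Add these mirrors one after another.
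\end{proof}

The second device is a flat lens made of small mirror tubes. Its principle is known in optics, from lobster-eye telescopes \cite{An} and micromirror imaging plates \cite{MNM}. It is useful here because it acts on directions without any error, and because the particles on which it fails go far astray.

We describe a direction also by its slope $s=v'/v_1$, and put
$$\cS=(1,2)^m\cup(-2,-1)^m .$$
Let $(y,s)_t$ be the line of slope $s$ through the point $(t,y)$, and let
$$j(y,s)_0=(y,-s)_0 .$$
As a set, $j\ell$ is $\sigma_0\ell$. The map $j$ preserves $\mu$ and acts on directions as $-\sigma_0$.

Take a finite table in $\BB_R$, a number $t$, disjoint compact sets $\Theta_1,\dots,\Theta_p\subset\cS$, and numbers $\tau_1,\dots,\tau_p$. Let $T$ be large, and put $h=1/T$ and $t'=t+2T$. The $k$-th \emph{focus} is the point $(t'+\tau_k,0)$. Let $\cN$ be a ball about $(t',0)$ which contains the foci and whose radius is prescribed independently of $T$. We will later put further mirrors in $\cN$. The \emph{relay} with these data consists of $p$ plates and a baffle.

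The $k$-th \emph{plate} occupies the slab $0\leq x_1-(t+T+\tau_k/2)\leq h$ over those unit lattice cubes of $\R^m$ which lie within distance $\sqrt T$ of $T\Theta_k$. If such a cube has centre $T\bar s$, divide it into rectangular boxes with sides $h|\bar s_1|,\dots,h|\bar s_m|$, truncating the last ones. The side walls of the resulting tubes of length $h$ are mirrors. Their ends are open.

The \emph{baffle} is a flat mirror of bounded size at $(t+T,0)$. It meets all lines joining $\BB_R$ to $\cN$, and it turns the direction $e_1$ by $45^\circ$.

\begin{lemma}\label{relay}
The following holds for large $T$, with errors uniform as $T\to\infty$.
\begin{enumerate}
\item The relay is forward. An outgoing particle which reaches $\cN$ is \emph{transmitted}: it arrives along a line $(y,s)_t$ with $s$ within $o(1)$ of some $\Theta_k$, and continues along $(y+o(1),-s)_{t'+\tau_k}$.
\item Let a particle move backwards from $\cN$ along $(y,-s)_{t'+\tau_k}$, with $s$ within $o(1)$ of $\Theta_k$. Either it is \emph{transmitted}, and continues backwards along $(y+o(1),s)_t$, or it is \emph{lost}. A lost particle stays at distance at least $T/2$ from the $x_1$-axis after crossing the slab, and escapes without meeting another mirror.
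\item For every fixed $C$, the pairs with $|y|\leq C$ and $s\in\Theta_k$ which are not transmitted, in either direction, have measure $o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A plate preserves $v_1$, changes the signs of some components of the slope, and displaces the particle by $O(h)$. Different plates have bounded distance in $x_1$ and distance of order $T$ in $x'$, so only one of them is met in a passage.

An outgoing particle which meets the $k$-th plate has slope within $o(1)$ of $\Theta_k$. If all signs change, it continues as stated in (1). Otherwise it keeps moving away from the axis in some coordinate and misses $\cN$. Particles which meet no plate miss $\cN$ because of the baffle. This proves (1).

In (2) the particle reaches the slab at $x'=Ts+O(1)$. If all signs change, it is transmitted. If the $i$-th sign does not change, then $|x'_i|$ goes on increasing. It equals $2T|s_i|+O(1)$ at the screen, and $3T|s_i|+O(1)$ when the particle is back at the slabs. The plates lie in $|x'_i|<2T$ and $|s_i|>1$, so the particle is lost.

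In a complete tube, a particle of slope $s$ is reflected exactly once in the $i$-th coordinate, except for a proportion at most $|s_i-\bar s_i|$ of the entry points. For fixed $s$, the lines in (3) cross a bounded number of unit cubes, and in these $\bar s=s+O(1/T)$. The truncated tubes cover $O(h)$ of each cube. This gives (3).
\end{proof}

A particle transmitted by the $k$-th plate passes the $k$-th focus at a distance bounded in terms of $R$ and $t$ alone. Hence, if the numbers $\tau_k$ are far enough apart, it misses balls of any prescribed radius about the other foci. We then say that the foci are \emph{separated}.

\subsection{Exchange of boxes}

Fix open caps $\cW$ and $\cW'$ whose closures are disjoint and have slopes in $(1,2)^m$. Let $\beta>0$ be a small constant which depends only on these caps.

A \emph{box} $B(z,\rho,\Theta)$ is the set of lines with direction in $\Theta$ which pass at distance less than $\rho$ from $z\in\R^d$. Here $\Theta$ is a finite union of open caps. The \emph{double} of the box is the closure of $B(z,2\rho,\Theta)$. Isometries and $j$ map boxes to boxes.

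\begin{proposition}\label{exchange}
Let $B_i=B(z_i,\rho,\Theta_i)$, $i=\pm1,\dots,\pm n$, be boxes whose doubles are disjoint subsets of $F(\cE(M))$. Suppose that $\overline\Theta_i\subset\cW$, $\operatorname{diam}\Theta_i<\beta$ and $\Theta_{-i}=P_i\Theta_i$, where the $P_i=P_{-i}^{-1}$ are orthogonal. Put $B=\bigcup B_i$.

Then there is a flat extension with the following property. Every newly returning particle leaves $M$ along a line of some $B_i$. If $v$ is the direction of that line, the particle comes back to $M$ along a line of $B_{-i}$ with direction exactly $P_iv$. These particles have measure at least $\mu(B)/2$.
\end{proposition}

We will move each $B_i$, $i>0$, to the position $jB_{-i}$, and then reflect in mirrors orthogonal to the axis. The following notion keeps track of the particles on which a relay fails.

\begin{definition}
Let $K\subset B$ be compact, and let $\Gamma$ be an injective map of a neighbourhood of $K$ which is locally a composition of isometries and $j$. A forward extension of $M$ \emph{carries $K$ by $\Gamma$} if, for $\ell\in K$, the particle sent from infinity backwards along $\Gamma\ell$ does one of two things:
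\begin{itemize}
\item[(a)] it arrives at $M$ along a line parallel to $\ell$ in the same box, and so leaves through the window;
\item[(b)] it escapes along a line which does not belong to $\Gamma K$.
\end{itemize}
The \emph{loss} is the measure of the set of $\ell$ for which (b) occurs.
\end{definition}

\begin{lemma}\label{compose}
Let $M'$ carry a compact neighbourhood $K^+$ of $K$ by $\Gamma$, with loss less than $\eps$. Consider forward extensions of $M'$ and maps $\Gamma'$ as in the definition, both depending on $T$. Suppose that a particle sent backwards along $\Gamma'\ell$, $\ell\in K$, either arrives at $M'$ along a line parallel and $o(1)$-close to $\Gamma\ell$, or is lost and escapes along a line outside $\Gamma'K$. Suppose also that the lost particles have measure $o(1)$. Then for large $T$ the extension carries $K$ by $\Gamma'$ with loss less than $\eps$.
\end{lemma}

\begin{proof}
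A particle which is not lost arrives at $M'$ along $\Gamma\ell'$, where $\ell'\in K^+$ is parallel to $\ell$ and lies in the same box. So either (a) holds, or the particle comes out of $M'$ along a line $\ell^*\notin\Gamma K^+$. In the second case it passes the new mirrors and escapes. If its final line belonged to $\Gamma'K$, reversing this last passage would give $\ell^*\in\Gamma K^+$. Hence (b) holds. The map $\ell\mapsto\ell'$ is injective and preserves measure, so the loss increases by at most $o(1)$.
\end{proof}

An \emph{arrangement} is an injective map $\Gamma$ of $B$ which is given by an isometry on each box, and such that the slopes of $\Gamma B$ have their closure in $\cS$. It is \emph{attainable} if there is a closed null set $Z$ with the following property. For every compact $K\subset B\setminus Z$ and every $\eps>0$, there are a number $t$ and a forward flat extension which carries $K$ by $\ell\mapsto\Gamma\ell+te_1$ with loss less than $\eps$. The identity is attainable.

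\begin{lemma}\label{switch}
Let $\Gamma$ be attainable, let $D$ be a flat mirror, and let $\sigma$ be the reflection in its hyperplane. Fix $i$, and let $\Theta$ be the closure of the set of directions of $\Gamma B_i\cup\sigma\Gamma B_i$. Suppose that $\Theta\subset\cS$, that every line of $\Gamma B_i$ crosses the interior of $D$ transversally, and that no other line of $\Gamma B$ with direction in $\Theta$ meets $D$. Then the arrangement equal to $\sigma\Gamma$ on $B_i$ and to $\Gamma$ on the other boxes is attainable.
\end{lemma}

\begin{proof}
The new map is injective, since the lines of $\sigma\Gamma B_i$ meet $D$ and have directions in $\Theta$. Add to $Z$ the lines whose image has direction in $\partial\Theta$. Given $K$, take a compact neighbourhood $K^+\subset B\setminus Z$ of $K$ and an extension which carries it by $\Gamma+te_1$. The directions of $\Gamma K^+$ outside $\Theta$ form a compact set $\Theta'$ disjoint from $\Theta$.

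Add a relay for $\Theta,\Theta'$ with numbers $0,\tau$, and the mirror $\sigma_0D+t'e_1$. Take $\tau$ so large that particles transmitted by the second plate miss this mirror. By Lemma \ref{relay}(1), the outgoing particles which hit it have directions close to $j\Theta$. They also leave it with such directions, because $\Theta$ is invariant under the linear part of $\sigma$. So the extension is forward.

Disregard for a moment the displacements $o(1)$ and the shifts by $t$ and $t'$. Then the new mirrors act as $j\sigma$ on $\Gamma B_i$, as $j$ on the other lines of $\Gamma B$ with direction in $\Theta$, and as $(y,s)\mapsto(y+\tau s,-s)$ for $s\in\Theta'$. Now add a second relay, for $j\Theta,j\Theta'$ with the same numbers $0,\tau$. The composite action is $\sigma$ on $\Gamma B_i$ and the identity on the other lines.

By Lemma \ref{relay}(2),(3), each of the two steps satisfies the hypotheses of Lemma \ref{compose}. Apply it twice, with an intermediate compact neighbourhood of $K$.
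\end{proof}

\begin{lemma}\label{arrange}
There is an attainable arrangement $\Gamma$ which is the identity on $B_i$ for $i<0$, and which for $i>0$ maps $B_i$ onto $jB_{-i}$ by an isometry with linear part $-\sigma_0P_i$.
\end{lemma}

\begin{proof}
We move $B_1,\dots,B_n$ in turn. Let $\gamma$ be the isometry with linear part $-\sigma_0P_i$ and $\gamma z_i=\sigma_0z_{-i}$. Then $\gamma B_i=jB_{-i}$. Choose $u\in\Theta_i$, and let $w$ be the centre of $\cW'$. Let $\sigma'$ be the reflection which fixes $z_i$ and exchanges the directions $u$ and $w$. Let $\sigma''$ be the reflection which fixes $\gamma z_i$ and exchanges $w$ and $-\sigma_0P_iu$. Then $\gamma=\sigma''\gamma_0\sigma'$, where the linear part of $\gamma_0$ fixes $w$.

Let $\Sigma$ be the set of directions whose distance from $w$ is half the radius of $\cW'$. For $b\in\Sigma$, two parallel reflections which move the direction as $w\to b\to w$ give an arbitrary translation along $w-b$. These vectors span $\R^d$. Next let $b,b'$ be opposite points of $\Sigma$. The three linear reflections $w\to b\to b'\to w$ act in a common $2$-plane, so their product is the reflection orthogonal to $b-b'$. Such reflections generate the orthogonal group of $w^\perp$. Hence $\gamma_0$ is a product of reflections, each of which moves the current direction within $\Sigma\cup\{w\}$ by an angle bounded below.

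Apply Lemma \ref{switch} to the factors of $\gamma$ one by one. For small $\beta$ all crossings are transversal, and between the first and the last step all directions of the moving box lie in $\cW'$. The other boxes have directions in $\cW\cup j\cW$. So for the factors of $\gamma_0$ any sufficiently large $D$ will do.

For $\sigma'$, take $D$ whose projection along $u$ lies between the balls of radii $1.2\rho$ and $1.8\rho$ about the projection of $z_i$. The angle between $u$ and $w$ is bounded below. Hence for small $\beta$ every line of $B_i$ crosses the interior of $D$, and every line which meets $D$ with direction in $\overline\Theta_i$ belongs to the double of $B_i$. Such a line lies in no other box. The same argument, with the double of $jB_{-i}$, applies to $\sigma''$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exchange}]
Take $\Gamma$ from Lemma \ref{arrange}, with its null set $Z$. The set $V=\Gamma(B\setminus Z)\cap j\Gamma(B\setminus Z)$ is open and $j$-invariant, and $\mu(V)=\mu(B)$. Choose finitely many disjoint compact $j$-invariant sets of slopes $\Theta'_k$, and finite unions of closed cubes $Y_k$, such that the products $Y_k\times\Theta'_k$ lie in $V$ and have total measure greater than $\frac34\mu(B)$. Choose a compact $K\subset B\setminus Z$ such that $\Gamma K$ is a neighbourhood of their union. Let $M'$ carry $K$ by $\Gamma+te_1$ with small loss.

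Add a relay for the sets $\Theta'_k$ with separated foci, and the mirrors $\{t'+\tau_k\}\times Y_k$. Only these last mirrors can turn a particle back. A particle which hits the $k$-th of them has left $M'$ along a line $(y,s)_t$ with $(y,s)$ within $o(1)$ of $Y_k\times\Theta'_k$. This line belongs to $\Gamma K+te_1$. After the reflection the particle misses the mirrors at the other foci. Then it is either lost, or arrives at $M'$ backwards along $(y+o(1),-s)_t$, which also belongs to $\Gamma K+te_1$. If alternative (b) occurs now, the particle comes out along a line outside $\Gamma K+te_1$, is not turned back again, and escapes.

For a newly returning particle, therefore, (a) holds both for its way back and for the reversal of its way out. By the choice of $\Gamma$, it leaves $M$ in some $B_i$ with direction $v$ and comes back in $B_{-i}$ with direction $P_iv$. By Lemma \ref{relay}(3) and invariance of measure, such particles have measure at least $\frac34\mu(B)-o(1)$ minus twice the loss.
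\end{proof}

\subsection{The proof of Proposition \ref{stepF}}

Let $f_O$ be the densities of $r$. The graphs of two different matrices meet over a null set, so symmetry gives $f_O(v)=f_{O^{-1}}(Ov)$ almost everywhere. Replacing both sides by their minimum, we may assume this everywhere. The sum $f(v)=\sum_Of_O(v)$ is, for almost every $v$, the cross-sectional area of the particles of $\cE_0$ with $\vin=v$.

Fix a small $\eps>0$ and apply Lemma \ref{funnel}. We keep the notation $M$, $F$, $\cE_0$ for the extended table. Up to measure $2\eps$, the open set $F(\cE_0)$ is filled by finitely many disjoint compact products $Y\times\Theta$ contained in it. Here $Y$ is a cube in $\partial H$ and $\Theta\subset\cW$ is an arbitrarily small cube of slopes. On each product, $F^{-1}$ is given by one isometry. Let $U$ be its linear part.

Let $\rho$ be small. In each $Y$ take the points $z$ whose projections along a fixed direction of $\Theta$ belong to a cubic lattice of mesh $5\rho$, and omit those within $O(\rho)$ of $\partial Y$. The sets of lines with direction in $\Theta$ which pass within $2\rho$ of these points are disjoint subsets of $Y\times\Theta$. Call each pair $(z,\Theta)$ a \emph{slot}, and say that it is available to $v$ if $v\in U(\operatorname{int}\Theta)$. Let $N(v)$ be the number of slots available to $v$. Isometries preserve cross-sections. So if first the sets $\Theta$, and then $\rho$, are small enough, we have
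\begin{equation}\label{supply}
\int|(5\rho)^mN-f|\,dv<3\eps .
\end{equation}
Put $n_O=2\lfloor f_O/(2(5\rho)^m)\rfloor$. These functions are bounded, since $f\leq1$. Restrict $O$ to a large finite set closed under inversion. For small $\rho$,
\begin{equation}\label{demand}
\int\Big|(5\rho)^m\sum_On_O-f\Big|\,dv<\eps .
\end{equation}

Consider the triples $(v,O,k)$ with $1\leq k\leq n_O(v)$, with the measure $(5\rho)^m\,dv$ times the counting measure. For odd $k$, pair $(v,O,k)$ with $(Ov,O^{-1},k+1)$. This pairing preserves measure. For each $v$, assign the triples in a fixed order to distinct available slots, as long as slots remain. Discard the unassigned triples and their partners. By (\ref{supply}) and (\ref{demand}), the remaining triples have measure at least $\mu(\cE_0)-9\eps$.

Sort the remaining triples with odd $k$ according to $O$, $k$, their slot and the slot of their partner. By inner regularity we may replace these classes by finitely many disjoint compact subsets of small diameter. For small $\eps$ these subsets and their partners still have measure at least $\mu(\cE_0)/2$. Enlarge each compact set of directions slightly to a finite union of open caps, and enlarge its partner correspondingly.

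The slots now give boxes $B_{\pm i}$ of radius $\rho$ with disjoint doubles in $F(\cE_0)$. Let $O_i=O_{-i}^{-1}$ and $U_i$ be the matrices attached to $B_i$. Then Proposition \ref{exchange} applies with $P_i=U_{-i}^{-1}O_iU_i$. Let $\omega$ be the volume of the unit ball in $\R^m$, and put
$$g_O(v)=\omega\rho^m\,\#\{i:\ O_i=O,\ v\in U_i\overline\Theta_i\}.$$
This function is upper semicontinuous. Before the enlargement it was at most $\omega5^{-m}f_O\leq\frac25f_O$. Since $f_O$ is l.s.c., compactness gives $g_O\leq f_O$ if the enlargement is slight.

In the extension given by Proposition \ref{exchange}, the newly returning particles lie in $\cE_0$ and have measure at least $\frac14\omega5^{-m}\mu(\cE_0)$. Those in $F^{-1}B_i$ satisfy $-\vo=O_i\vin$. So the density of $r-\eta'$ on the graph of $O$ is, almost everywhere, the sum of two terms. The first is $f_O-g_O$. The second is the cross-section of the open set of particles in $\bigcup_{O_i=O}F^{-1}B_i$ which still escape. Both are non-negative and l.s.c. Hence $r-\eta'\in\cF$. \qed

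\section{Curved Mirrors}\label{curved}

\subsection{Separation of the particles of $\Om_0$}

Let $\cU$ be the cap of directions with slope $|s|<1/10$.

\begin{lemma}\label{separate}
For every $\eps>0$ there is a forward flat extension in which only particles of $\Om_0$ have final direction in $\cU$, and in which all particles of $\cE_0$, except for a set of measure $\eps$, have final direction in $\cU\setminus\{e_1\}$.
\end{lemma}

\begin{proof}
Choose a small cap $\cW_0$ with closure in $\cS$, and a linear reflection $\sigma$ which maps $j\overline\cW_0$ into $\cU\setminus\{e_1\}$. Apply Lemma \ref{funnel} with $\cW_0$. Then add a distant flat mirror which covers the directions of $\overline\cU$ and turns $e_1$ by $45^\circ$. Now no particle has final direction in $\cU$.

Let $G$ be the open set of final lines of particles of $\Om_0$ with direction in $\cW_0$. Describe a line $\ell$ by its direction and by the point where $j\ell$ crosses the hyperplane of $\sigma$. Fill $G$, up to small measure, by compact products $D_k\times\Theta_k\subset G$, where the $\Theta_k$ are disjoint and the $D_k$ are finite unions of cubes. Add a relay for the sets $\Theta_k$ with $t=0$ and separated foci, and the mirrors $D_k+(t'+\tau_k)e_1$.

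By Lemma \ref{relay}, only particles arriving along $G$ hit these mirrors, and nearly all of them do. They acquire directions in a compact subset of $\cU\setminus\{e_1\}$. So they miss the other mirrors if the foci are far enough apart. Every other particle either keeps the length of its slope or is turned by the baffle, and stays outside $\cU$.
\end{proof}

\subsection{The paraxial model}

In the paraxial limit, a long chain of nearly flat mirrors acts by a composition of shears. For the flexibility of such compositions see \cite{T}, and for a billiard counterpart see \cite{G}. We need a version with apertures, which we prove directly.

On $\R^m\times\R^m$ with the form $dp\wedge dq$ put
$$\sD(q,p)=(q+p,p),\qquad\sK_V(q,p)=(q,p+\nabla V(q)),\qquad\iota(q,p)=(q,-p).$$
A \emph{scheme} is a sequence $(V_k,X_k)$, $k=1,\dots,N$. Here $V_k$ is a smooth function, $V_N=0$, and the \emph{aperture} $X_k$ is a finite union of disjoint closed cubes. The map of the scheme is
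$$\Phi=\sK_{V_N}\sD\cdots\sK_{V_1}\sD .$$
A point \emph{passes} if, for each $k$, its orbit has $q\in X_k$ when $\sK_{V_k}$ is applied. A point $z$ \emph{passes twice} if both $z$ and $\Phi^{-1}\iota\Phi z$ pass.

\begin{lemma}\label{scheme}
Let $C_{\pm1},\dots,C_{\pm n}\subset\R^{2m}$ be disjoint closed parallelepipeds. Let $\psi$ be an involution of their union which maps $C_i$ onto $C_{-i}$ by an affine anti-symplectic map. Then there is a scheme for which the points that pass twice form a compact set $K\subset\bigcup\operatorname{int}C_i$, with $|K|>\frac12\sum|C_i|$, and $\Phi^{-1}\iota\Phi=\psi$ near $K$.
\end{lemma}

\begin{proof}
Let $V_*=-|q|^2/2$. The map $\sS=\sK_{V_*}\sD$ sends $(q,p)$ to $(q+p,-q)$ and has order six. So $\sK_V=(\sK_{V+V_*}\sD)\sS^5$ is a composition of steps of a scheme, and its last aperture tests the coordinate $q$. The maps $\sD^{-1}=\sS^5\sK_{V_*}$ and $\sK_{V_*}\sD\sK_{V_*}:(q,p)\mapsto(p,-q)$ are such compositions too. Conjugating by the latter map, we obtain the shears $(q,p)\mapsto(q+\nabla V(p),p)$ and tests on $p$.

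We may therefore use both kinds of shears and tests freely, and end with $\sD\sD^{-1}$ to get $V_N=0$. Apertures which are not used as tests are taken so large that they stop no point admitted by the tests. On neighbourhoods of disjoint compact sets, $V$ can be prescribed independently.

Choose two finite families $\{X\}$ and $\{Y\}$ of disjoint closed cubes in $\R^m$. Let $K_0$ be the union of the products $X\times Y$ contained in $\bigcup\operatorname{int}C_i$. We can arrange that $|K_0|>\frac34\sum|C_i|$. Let $(q_i,p_i)$ be the centre of $C_i$, and let $b\in\R^m$ be a long vector. Perform the following operations.
\begin{enumerate}
\item Admit only $q\in\bigcup X$ and $p\in\bigcup Y$. For $p\in Y$, shift $q$ by a vector $a_Y$, chosen so that all cubes $X+a_Y$ are disjoint.
\item Admit only those cubes $X+a_Y$ for which $X\times Y\subset K_0$. If $X\times Y\subset C_i$, shift $p$ by $ib-p_i$.
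\item The cubes $Y+ib-p_i$ are disjoint. On each of them shift $q$ by $ib-q_i-a_Y$. Now $K_0\cap C_i$ has undergone the translation which takes $(q_i,p_i)$ to $(ib,ib)$.
\item For $i<0$ apply the linear symplectic map $\iota\circ d(\psi|_{C_i})$ about the point $(ib,ib)$. Every linear symplectic map is a product of linear shears of the two kinds. For long $b$, the pieces with different $i$ have disjoint $q$- and $p$-projections at all intermediate stages, so they can be treated independently.
\item For $i<0$ shift $q$ by $2|i|b$.
\end{enumerate}
Exactly the points of $K_0$ pass. Near $K_0\cap C_i$, the map $\Phi$ equals an affine map $\Phi_i$ which takes the centre of $C_i$ to $(|i|b,ib)$. The sets $\Phi_iC_i$ are disjoint, and $\iota\Phi_i=\Phi_{-i}\psi$ on $C_i$. Hence $K=K_0\cap\psi K_0$, and the lemma follows.
\end{proof}

We now build the mirrors of a scheme. Choose points $a_0=0$, $a_1=e_1$, $a_2,\dots,a_N$ such that each $a_k-a_{k-1}$ is a unit vector in $\cU$. We require that the line $a_{k-1}a_k$ contains no other point $a_l$ and, if $k\geq2$, no point $\sigma_0a_l$. A generic successive choice has these properties.

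Let $L$ be large. The $k$-th \emph{leg} is the segment from $L^2a_{k-1}$ to $L^2a_k$. If $e$ is its direction, we give the coordinates $(q,p)\in e^\perp\times e^\perp$ to the line through $L^2a_{k-1}+Lq$ with direction $e+p/L$. For $k<N$, let $n$ be the unit normal of the reflection which takes $e$ to the direction of the next leg. We use these reflections to identify all the spaces $e^\perp$ with $\R^m$. The $k$-th mirror consists of the points
$$L^2a_k+Lz+\frac{V_k(q)}{2\langle e,n\rangle}\,n,\qquad z=q-\frac{\langle q,n\rangle}{\langle e,n\rangle}\,e,\quad q\in X_k .$$
The last mirror is $L^2a_N+LX_N$. It is orthogonal to its leg, and so it acts as $\iota$.

Write $U(z)$ for the coefficient of $n$ above. The line $(q,p)$ meets the mirror where
$$q+p+\tau(e+p/L)=z+U(z)n/L,\qquad z\in n^\perp,\ \tau\in\R .$$
By the implicit function theorem the solution is smooth in $(q,p,1/L)$. At $1/L=0$ the point $z$ projects to $q+p$. The normal of the mirror is $n-\nabla U/L$. After our identification, the reflected direction is therefore proportional to
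$$e+\frac1L\big(p+2\langle e,n\rangle\nabla U-2\langle e,\nabla U\rangle n\big)+O(L^{-2})
=e+\frac1L\big(p+\nabla V_k(q+p)\big)+O(L^{-2}).$$
So the passage from one leg to the next, computed without the aperture, converges to $\sK_{V_k}\sD$ in $C^1$ on compact sets. Let $\Phi_L\to\Phi$ be the composition of these maps up to the last mirror.

To bring particles to the first leg we use the paraboloid $|x|=L+x_1$. It reflects rays from the origin into the direction $e_1$. For $L=1$, suppose that it reflects the line $(y,\xi)$ into the line through $(0,Q(y,\xi))$ with slope $P(y,\xi)$. Then $P(0,\xi)=0$ and $Q(0,\xi)=\xi/(1-v_1)$. For general $L$, the coordinates of the reflected line on the first leg are
\begin{equation}\label{parab}
\big(Q(y/L,\xi),\,LP(y/L,\xi)\big)\longrightarrow\big(Q(0,\xi),\,\partial_yP(0,\xi)\,y\big).
\end{equation}
The convergence is in $C^1$ on compact subsets of $\{\xi\neq0\}$. In the coordinates of the leg the symplectic form tends to $dp\wedge dq$, and $\xi\mapsto Q(0,\xi)$ is injective. So the limit in (\ref{parab}) is a symplectic embedding. Its image lies in $\{|q|>1\}$.

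\subsection{The proof of Proposition \ref{stepA}}

Apply Lemma \ref{separate} with small $\eps$, and keep the notation $M$, $F$. Let $\cE_1\subset\cE_0$ be the open set of particles with final direction in $\cU\setminus\{e_1\}$. We use the coordinates $(y,\xi)$, and write $r(\xi,\xi')$ for a symmetric l.s.c.\ density of $r$.

\emph{A model for the scattering map.} Let $\alpha$ be small. A \emph{cell} is a product $Y\times A$ of closed cubes from the grids of mesh $\alpha^2$ in $y$ and $\alpha$ in $\xi$. For distinct cubes $A,A'$ in the open unit ball put
$$n(A,A')=\Big\lfloor\tfrac12\alpha^{-m}\inf_{A\times A'}r\Big\rfloor .$$
For each unordered pair $\{A,A'\}$ we request $n(A,A')$ pairs of cells $Y\times A$, $Y'\times A'$ in $\cE_1$, all cells being distinct.

Since $r$ is l.s.c., Fatou's lemma shows that the total requested measure tends to $\mu(\cE_0)/2$ as $\alpha\to0$. The measure requested over $A$ is at most $\mu(\cE_0\cap\{\xi\in A\})$. The cells contained in $\cE_1$ fill $\cE_0$ up to measure $\eps+o(1)$. So after dropping requests of measure at most $2\eps+o(1)$ we can satisfy the others. Fix $\alpha$ such that the chosen cells have measure greater than $\mu(\cE_0)/3$.

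For a pair of cells with centres $(y_0,\xi_0)$ and $(y_0',\xi_0')$ put
$$\vartheta(y_0+y,\xi_0+\xi)=(y_0'+\alpha\xi,\ \xi_0'+y/\alpha).$$
This is an anti-symplectic involution which exchanges the two cells. The affine map $\Psi(z)=(\xi(z),\xi(\vartheta z))$ takes $Y\times A$ onto $A\times A'$ with Jacobian $\alpha^{-m}$.

\emph{Choice of the scheme.} Let $\Xi_L$ be the composition of $F$ with the left side of (\ref{parab}), and let $\Xi$ be its limit. Divide every chosen cell into the same large number of equal similar subcells. They are permuted by $\vartheta$. For a subcell $I$, let $\Xi_I$ be the affine approximation of $\Xi$ at its centre, and let $C_I$ be the image under $\Xi_I$ of the concentric subcell of half the size. On $C_I$ put $\psi=\Xi_{\vartheta I}\,\vartheta\,\Xi_I^{-1}$.

After rescaling $I$ to the size of a cell, $\Xi^{-1}\Xi_I$ tends to the identity in $C^1$ as the subdivision is refined. We can therefore fix a subdivision with two properties. First, $\Xi^{-1}C_I\subset\operatorname{int}I$, so that the $C_I$ are disjoint. Second, the map
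$$\Psi_\infty(z)=\big(\xi(z),\,\xi(\Xi^{-1}\psi\,\Xi z)\big)$$
embeds $\Xi^{-1}C_I$ in the interior of $\Psi(I)$, with Jacobian greater than $\frac12\alpha^{-m}$. Lemma \ref{scheme} now gives a scheme and a compact set $K$ with $|K|>\frac164^{-m}\mu(\cE_0)$.

Add to $M$ the mirrors of this scheme. Add also the part of the paraboloid seen from the origin in a compact set of directions $\Theta\subset\cU\setminus\{e_1\}$. We take for $\Theta$ a finite union of cubes whose interior contains the final directions of the chosen cells and the directions of $a_2,\dots,a_N$. For large $L$, only particles with final direction in $\cU$ meet the new mirrors, and they belong to $\Om_0$.

\emph{The returning particles.} An outgoing particle which meets a new mirror starts along the first leg with coordinates in a fixed compact set. Indeed, it either hits the paraboloid, or goes directly to the first mirror of the scheme with $q=O(1/L)$ and $p=O(1)$. The other mirrors are hidden behind the paraboloid.

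On every later leg, forwards or backwards, its coordinates are again bounded. After division by $L^2$, its line tends to the line of the leg. In the same limit the mirrors of the scheme shrink to the points $a_k$, and the paraboloid and $M$ shrink to $0$. By the choice of the $a_k$, a particle which misses the mirror at the end of a leg meets no other mirror, even after a reflection in the screen, and it escapes.

So only particles which hit all mirrors of the scheme, first forwards and then backwards, can return. The apertures are closed. By compactness, the coordinates of such a particle on the first leg are within $o(1)$ of $K$, both on the way out and on the way back. In particular it has not bypassed the paraboloid. For large $L$, a fixed neighbourhood of $K$ lies in the image under $\Xi_L$ of the chosen cells. Hence the particle does return, and its scattering map is $\Xi_L^{-1}\Phi_L^{-1}\iota\,\Phi_L\Xi_L$. Near $\Xi^{-1}K$ this map converges in $C^1$ to $\Xi^{-1}\psi\,\Xi$.

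Up to a null set, the newly returning particles thus form a compact set $K_L$, cut out of a small closed neighbourhood of $\Xi^{-1}K$ by the aperture conditions. Almost every point of $K$ passes through the interiors of all apertures. So $\mu(K_L)>\frac164^{-m}\mu(\cE_0)$ for large $L$.

\emph{Their law.} For large $L$, the map $z\mapsto(\xi(z),\xi')$, where $\xi'$ is the coordinate of $-\vo$, embeds a neighbourhood of $K_L\cap I$ in the interior of $\Psi(I)$. Its Jacobian is greater than $\frac12\alpha^{-m}$. The law of $K_L\cap I$ therefore has a density at most $2\alpha^m$, which is continuous on a compact subset of $\operatorname{int}\Psi(I)$ and zero elsewhere.

Summing over $I$, we see that $\eta'$ has an upper semicontinuous density $g$. On $A\times A'$ it satisfies $g\leq2\alpha^mn(A,A')\leq r$. So $r-g$ is non-negative and l.s.c. \qed

\section{Proof of Theorem \ref{finite}}\label{nonexistence}

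A finite flat table with EVR would give a polyhedral billiard with many invariant functions. We study them by the angular Fourier method of Forni and Moll \cite{FM}. For triangles, Lemma \ref{parallel} below is proved in \cite{O}, where inequality (\ref{energy}) and the counting argument for (\ref{volume}) also appear. We use frames to pass to higher dimensions, and an anisotropic cut-off to shorten the proof.

Enclose the table in a box $[0,R]\times[-R,R]^m$, and make the whole boundary of the box reflecting, including the window. Cut the box by hyperplanes into convex cells, so that every mirror and the window are unions of facets. Each facet is then either reflecting or transparent.

\begin{lemma}\label{parallel}
Let $u(x,v)$ be a bounded measurable function invariant under the billiard flow in the box. Then in each cell $u$ is almost everywhere a function of $v$ alone. This function is the same on both sides of a transparent facet, and is invariant under the reflection in each reflecting facet of the cell.
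\end{lemma}

\begin{proof}
Remove from the cells their faces of codimension at least two. Take the products of the cells with $O(d)$ and glue them, by the identity along transparent facets and by $(x,g)\sim(x,\sigma g)$ along a facet with reflection $\sigma$. We obtain a manifold $\mathcal M$ without boundary and of finite volume. It carries commuting vector fields $X_i=ge_i\cdot\nabla_x$, whose flows are defined almost everywhere and preserve volume. We view $u$ as the function $u(x,ge_1)$ on $\mathcal M$, so that $X_1u=0$. It suffices to prove that $X_iu=0$ for each $i\geq2$.

Rotation of the frame in the plane of $e_1,e_i$ decomposes a function into Fourier modes, $w=\sum_kw_k$. The operators $E_\pm=\frac12(X_1\mp\sqrt{-1}\,X_i)$ map mode $k$ to mode $k\pm1$. Let $w$ have compact support, with $w,X_1w,X_iw\in L^2$. Since the fields commute, integration by parts gives $\|E_+w_k\|=\|E_-w_k\|$. Denote this number by $b_k$. Then
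$$b_{k-1}^2-b_{k+1}^2=\operatorname{Re}\big\langle(X_1w)_k,\,-\sqrt{-1}\,(X_iw)_k\big\rangle .$$
Since $b_k\to0$, summation and the Cauchy--Schwarz inequality give
\begin{equation}\label{energy}
\|E_\pm w_k\|^2\leq\|X_1w\|\,\|X_iw\|\qquad\text{for all }k .
\end{equation}
We will approximate $u$ in $L^2$ by functions $w$ for which the right side tends to zero. It then follows that $E_\pm u_k=0$ for all $k$, and hence $X_iu=0$.

For $z\in\mathcal M$ and $a\in\R^d$, let $z+a$ be the image of $z$ under the time-one map of $\sum a_lX_l$, where it exists. For $0<\eps<1$ put $|a|_\eps^2=\eps^2a_1^2+\eps^{-2}|a'|^2$. Let $\varrho(z)$ be the supremum of those $s\leq1$ for which $z+a$ exists whenever $|a|_\eps<s$. The function $\varrho$ is l.s.c. Since the fields commute, $\varrho(z+a)\geq\varrho(z)-|a|_\eps$. So $|X_1\varrho|\leq\eps$ and $|X_i\varrho|\leq\eps^{-1}$. For $s>0$ the set $\{\varrho\geq s\}$ is relatively compact.

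If $\varrho(z)<s$, then within time $s/\eps$, in the future or the past, the $X_1$-orbit of $z$ comes within distance $s\eps$ of the removed faces. So it is within $2s\eps$ of them at one of $O(\eps^{-2})$ times spaced $s\eps$ apart. That neighbourhood has volume $O(s^2\eps^2)$. Hence
\begin{equation}\label{volume}
\operatorname{vol}\{\varrho<s\}\leq Cs^2,
\end{equation}
with $C$ independent of $\eps$.

Fix a small $\kappa>0$. Let $\chi(s)$ be $0$ for $s\leq\kappa^2$, be $1$ for $s\geq\kappa$, and be linear in $\log s$ in between. Summing (\ref{volume}) over dyadic scales gives $\int\chi'(\varrho)^2\leq\gamma^2$, where $\gamma^2=C'/|\log\kappa|$. Let $\phi$ be a smooth probability density supported in $(-\frac12,\frac12)$, and put
$$u_\eps(z)=\int u(z+\kappa^2\eps te_i)\,\phi(t)\,dt,\qquad w=\chi(\varrho)\,u_\eps .$$
On the open set $\{\varrho>\kappa^2/2\}$ we have $X_1u_\eps=0$. The flow of $X_i$ is strongly continuous on $L^2$, and $\int\phi'=0$. Therefore $u_\eps\to u$ and $\eps\|X_iu_\eps\|\to0$ as $\eps\to0$. Assuming $|u|\leq1$, we obtain
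$$\|X_1w\|\leq\eps\gamma,\qquad\|X_iw\|\leq\eps^{-1}(\gamma+o(1)),\qquad\|w-u\|\leq\sqrt C\kappa+o(1).$$
Let first $\eps\to0$ and then $\kappa\to0$.
\end{proof}

Suppose now that the table has EVR. Let $\varphi(v)$ be one of the functions $v_1^2$ and $v_kv_l$ with $k,l\geq2$. These are invariant under $v\mapsto-v$ and under $\sigma_0$. So on almost every trajectory in the box, $\varphi$ has the same value at all collisions with the window. Let $u$ be this value, and put $u=0$ on trajectories which never meet the window.

Take a cell adjacent to the window. For almost every $v$, we have $u(x,v)=\varphi(v)$ on a set of positive measure in this cell. By Lemma \ref{parallel}, the same holds almost everywhere in the union $G$ of all cells connected to it through transparent facets. Consequently the reflection $\sigma$ in any reflecting facet of $G$ preserves all the functions $\varphi$. This forces $\sigma\in\{\pm\mathrm{id},\pm\sigma_0\}$.

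If $d\geq3$, the only hyperplane reflection in this set is $\sigma_0$. Then all walls of the bounded set $G$ are parallel, which is impossible.

If $d=2$, all walls of $G$ are parallel or orthogonal to the window. A particle which enters $G$ at a generic point with velocity $e_1$ hits a wall orthogonally. If this wall belongs to the box, all nearby particles escape from the original table. Otherwise they return after one reflection with $\vo=\sigma_0\vin$, which differs from $-\vin$ unless $\vin=e_1$. Both cases contradict EVR. \qed

\section{Proof of Theorems \ref{retro} and \ref{main}}

The measures $\eta_\cF$ and $\eta_\cA$ are the singular and the absolutely continuous parts of $\eta$, so both are symmetric. Their marginals are $\theta_\cF\lambda$ and $\theta_\cA\lambda$, where $\theta_\cF$ and $\theta_\cA$ are l.s.c.\ by Fatou's lemma. The sum $\theta_\cF+\theta_\cA$ equals $1$ almost everywhere, and hence is at most $1$ everywhere.

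Divide $W$, up to a null set, into finitely many open cubes $W_0$ of diameter less than $\delta$. On each of them let $\zeta(y)\in(0,1)$ be the rescaled first coordinate. Consider the open subsets
$$\{\zeta(y)<\theta_\cF(v)\}\qquad\text{and}\qquad\{1-\zeta(y)<\theta_\cA(v)\}$$
of $W_0\times S^+$. Assign to them the target laws $|W_0|\eta_\cF$ and $|W_0|\eta_\cA$, and the classes $\cF$ and $\cA$, respectively. We obtain finitely many disjoint open \emph{pieces} which fill $\Om$ up to a null set. The marginal of each target is the distribution of $\vin$ on its piece.

Starting from the empty table, we construct finite tables $M_0\subset M_1\subset\cdots$ with the following properties, up to null sets.
\begin{enumerate}
\item The scattering map of $M_n$ sends the returning part of each piece to itself.
\item For each piece, the difference $r$ between its target and the law of its returning particles belongs to its class.
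\item The escaping particles in pieces of class $\cF$ meet only flat mirrors.
\end{enumerate}
By (1), each $r$ is symmetric. Its marginal is the distribution of $\vin$ on the escaping part of the piece. So we may take any piece as $\Om_0$ and apply Proposition \ref{stepF} or Proposition \ref{stepA}, according to its class, with $R>n$. The set of newly returning particles is invariant under the scattering map and lies in $\Om_0$. Hence (1)--(3) persist. The escaping measure of $\Om_0$ is multiplied by at most $1-c$, and that of the other pieces is unchanged. Treating the pieces cyclically, we get $\mu(\cE(M_n))\to0$.

Let $M=\bigcup M_n$. Each slab $\{x_1\leq n\}$ meets finitely many of its mirrors, so $M$ is a table. A particle which returns in $M_n$ has the same trajectory in $M$. Hence almost every particle returns in $M$. By (1) it leaves through the cube through which it entered, so $|\yo-\yin|<\delta$. By (2), the difference between $\eta$ and the law of $\cR(M_n)$ is a positive measure of mass $\mu(\cE(M_n))$. Therefore the scattering law of $M$ is $\eta$. If $\eta_\cA=0$, only Proposition \ref{stepF} is used and $M$ is flat. This proves Theorem \ref{main}.

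Theorem \ref{retro} is the case $\eta=v_1\,dv\,\delta_v(dw)$. \qed

\end{document}
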